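\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introthm}{Theorem}
\renewcommand\labelenumi{\textup{\roman{enumi}.}}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Sym{Sym}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\lm{\lambda}

\begin{document}

\title{Linear idempotents and Norton's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rehren showed that the linear idempotents of a Matsuo algebra with
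indeterminate parameter $\al$ are Seress, under a regularity hypothesis on the
underlying $3$-transposition group. We give a short proof that needs no such
hypothesis. It rests on one observation: to first order in $\al$, Norton's
expression $(aa,bb)-(ab,ab)$ is a sum of squares, one for each line of the
Fischer space, and when these squares vanish the adjoints of $a$ and $b$
commute.
\end{abstract}

An idempotent in a commutative algebra is \emph{Seress} if it is diagonalisable
and each of its eigenspaces is stable under multiplication by its $1$- and
$0$-eigenvectors. The standard generators of the Matsuo algebra $M_\al(\cG)$
of a $3$-transposition group have this property \cite{hrs}. Rehren
\cite[Theorem 3.8]{rehren} extended it, for indeterminate $\al$, to the
\emph{linear} idempotents, which arise from the identities of parabolic
subalgebras by repeatedly taking differences.

His proof reads off the eigenvalues of those identities from certain boundary
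graphs, finds their $1$- and $0$-eigenspaces with the Perron--Frobenius
theorem, verifies the fusion rules on these spaces, and then excludes
coincidences among alternating sums of eigenvalues. It assumes that the
boundary graphs are connected \cite[Hypothesis 2.3]{rehren}, which is checked
there for a list of groups, partly by computer. The proof below uses no
description of the $1$- and $0$-eigenspaces, nor of the shape of a linear
idempotent, and it applies to every group.

\begin{introthm}[\ref{thm main}]
Let $\cG$ be the Fischer space of any finite $3$-transposition group, and let
$\al$ be an indeterminate over a field $\FF$ of characteristic $0$. Then every
linear idempotent of $M_\al(\cG)_{\FF(\al)}$ is Seress.
\end{introthm}

Our route is borrowed from the Griess algebra. There \emph{Norton's inequality}
$(aa,bb)\geq(ab,ab)$ holds, with equality just when $\ad(a)$ and $\ad(b)$
commute. The idea of applying the case of equality to an idempotent is due to
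Conway \cite{conway}; it was taken up in \cite{mn} and, as an axiom for
Majorana algebras, in \cite{cr15}. Miyamoto \cite{miyamoto} proved the
inequality for a class of vertex algebras. Recently Castillo-Ramirez
\cite{cr26} deduced the rules for $1\star1$, $1\star0$ and $0\star0$ from the
inequality alone, noting that this covers those Matsuo algebras with
nondegenerate form which satisfy it. Our contribution is to prove the
inequality, together with its case of equality, in all Matsuo algebras for
infinitesimal $\al>0$. The $4$-linear form used for this is a known tool for
testing the inequality; see \cite{whybrow}, and compare \cite{fox,cd}.

Section~\ref{sec pre} fixes notation. Section~\ref{sec norton} proves the
inequality and deduces that \emph{every} idempotent over $\QQ(\al)$ associates
with its $1$- and $0$-eigenvectors. Section~\ref{sec idem} adds
diagonalisability and completes the proof. The formula for the identity
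elements and the treatment of differences in that section are those of
\cite[Lemmas 3.1 and 3.6]{rehren}; like everything else we use, they are proved
here.

Finiteness and characteristic $0$ are tacit in \cite{rehren}, where the theorem
is announced ``over a suitable field'' and proved by Perron--Frobenius theory.
Section~\ref{sec char} is a supplement on this point: the conclusion has
counterexamples in every odd characteristic, but for a given group only
finitely many characteristics need be excluded.

\section{Preliminaries}
\label{sec pre}

Let $(G,D)$ be a finite $3$-transposition group: $D$ is a normal generating set
of involutions of $G$, any two of which have a product of order at most $3$.
Its \emph{Fischer space} $\cG$ has the elements of $D$ as points. If two points
$x,y$ do not commute, we write $x\sim y$ and $x\wedge y=x^y=y^x$, and call
$\{x,y,x\wedge y\}$ a \emph{line}. Any two points of a line determine the
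third.

Let $\al$ be an indeterminate over a field $\FF$ of characteristic not $2$, and
put $\bt=\al/2$.

\begin{definition}[\cite{matsuo}]
The \emph{Matsuo algebra} $M_\al(\cG)_{\FF(\al)}$ is the vector space over
$\FF(\al)$ with basis $\cG$, with the commutative product and the symmetric
bilinear form given on points by
\[
  xy=\begin{cases}
    x & \text{if } x=y,\\
    \bt(x+y-x\wedge y) & \text{if } x\sim y,\\
    0 & \text{otherwise,}
  \end{cases}
  \qquad\qquad
  (x,y)=\begin{cases}
    1 & \text{if } x=y,\\
    \bt & \text{if } x\sim y,\\
    0 & \text{otherwise.}
  \end{cases}
\]
\end{definition}

For an element $a$ of a commutative algebra $A$, let $\ad(a)$ be multiplication
by $a$ and let $A^a_\phi$ be its $\phi$-eigenspace. We call $a$
\emph{diagonalisable} if $\ad(a)$ is diagonalisable over the ground field.

\begin{definition}
An idempotent $e\in A$ is \emph{Seress} if it is diagonalisable and
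$A^e_\lm A^e_\phi\subseteq A^e_\phi$ for $\lm\in\{1,0\}$ and all $\phi$.
(This forces $A^e_1A^e_0=0$.)
\end{definition}

From now on $A=M_\al(\cG)_{\QQ(\al)}$. Conjugation by a point $x$ permutes the
points and the lines of $\cG$. It therefore extends to an automorphism $\tau_x$
of $A$ which preserves the form and has $\tau_x^2=1$. Checking on the basis of
points gives
\begin{equation}
  \label{eq mult}
  xv=(x,v)\,x+\bt(v-\tau_xv)\qquad\text{for } x\in\cG,\ v\in A.
\end{equation}
Two well-known facts \cite{matsuo,hrs} follow at once.

\begin{lemma}
\label{lem basic}
Let $a,u,v\in A$ and $x\in\cG$. Then
\begin{enumerate}
  \itemsep0pt
  \item $(au,v)=(u,av)$;
  \item if $\tau_xu=u$, then $\ad(x)$ and $\ad(u)$ commute.
\end{enumerate}
\end{lemma}
\begin{proof}
i. The map $v\mapsto(x,v)x$ and the isometry $\tau_x=\tau_x^{-1}$ are
self-adjoint. By \eqref{eq mult} so is $\ad(x)$, and by linearity so is
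$\ad(a)$.

ii. Here $xu=(x,u)x$ and $\tau_x(uv)=u\,\tau_xv$, so \eqref{eq mult} and i.\
give
\[
  x(uv)-u(xv)=(xu,v)\,x-(x,v)\,xu=0. \qedhere
\]
\end{proof}

\section{Norton's inequality}
\label{sec norton}

Call a nonzero element of $\QQ(\al)$ \emph{positive} if the lowest nonzero
coefficient of its Laurent expansion in $\bt$ is positive.

\begin{lemma}
\label{lem norton}
For $a,b\in A$ we have $(aa,bb)-(ab,ab)\geq0$, and if equality holds then
$\ad(a)$ and $\ad(b)$ commute.
\end{lemma}
\begin{proof}
Set $C(a,b)=\ad(a)\ad(b)-\ad(b)\ad(a)$, an alternating bilinear map. Fix a
cyclic order $x,y,z$ on each line $\ell$, and call $(x,y)$, $(y,z)$, $(z,x)$
the \emph{arcs} of $\ell$. As $\tau_x$ swaps $y$ and $z$,
Lemma~\ref{lem basic}.ii gives $C(x,y+z)=0$, that is, $C(x,y)=C(z,x)$. By
cyclic symmetry, $C$ takes a single value $C_\ell$ on the three arcs of $\ell$.
By the same lemma, $C$ vanishes on pairs of noncollinear points. So for
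$a=\sum a_xx$ and $b=\sum b_xx$,
\begin{equation}
  \label{eq comm}
  C(a,b)=\sum_\ell\delta_\ell C_\ell,
  \qquad\text{where}\quad
  \delta_\ell=\sum_{\text{arcs }(x,y)\text{ of }\ell}(a_xb_y-a_yb_x).
\end{equation}

Now consider the $4$-linear form
\[
  R(a,b;c,d)=(ac,bd)-(ad,bc)=\bigl(c,\,C(a,b)d\bigr),
\]
the second equality being Lemma~\ref{lem basic}.i. The middle expression is
unchanged when the pairs $a,b$ and $c,d$ are exchanged. The last one then shows
that $R$ depends on each pair only through its image under $C$, and does so
linearly. Applying \eqref{eq comm} to both pairs,
\[
  (aa,bb)-(ab,ab)=R(a,b;a,b)=\sum_{\ell,m}R_{\ell m}\delta_\ell\delta_m,
\]
where $R_{\ell m}=R(x,y;u,v)$ for \emph{any} arc $(x,y)$ of $\ell$ and
\emph{any} arc $(u,v)$ of $m$.

We compute $R_{\ell m}\in\ZZ[\bt]$ modulo $\bt^2$, using that a product of two
distinct points is divisible by $\bt$. First,
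$R_{\ell\ell}=(x,y)-(xy,xy)\equiv\bt$. If $\ell\neq m$, then these lines share
at most one point, so we may choose the arc of $\ell$ with $x,y\notin m$, and
then $R_{\ell m}=(xu,yv)-(xv,yu)\equiv0$. Thus, for some
$r_{\ell m}\in\ZZ[\bt]$,
\begin{equation}
  \label{eq squares}
  (aa,bb)-(ab,ab)
  =\bt\sum_\ell\delta_\ell^2+\bt^2\sum_{\ell,m}r_{\ell m}\delta_\ell\delta_m.
\end{equation}

If every $\delta_\ell$ is $0$, then both \eqref{eq comm} and \eqref{eq squares}
vanish. Otherwise let $\bt^n$ be the lowest power of $\bt$ occurring in any
$\delta_\ell$, and $t_\ell\in\QQ$ its coefficient in $\delta_\ell$. The lowest
term of \eqref{eq squares} is then $\bigl(\sum_\ell t_\ell^2\bigr)\bt^{2n+1}$,
so \eqref{eq squares} is strictly positive.
\end{proof}

\begin{lemma}
\label{lem assoc}
If $e\in A$ is any idempotent and $z\in A^e_\lm$ with $\lm\in\{1,0\}$, then
$\ad(e)$ and $\ad(z)$ commute. In particular, every diagonalisable idempotent
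of $A$ is Seress.
\end{lemma}
\begin{proof}
We have $(ee,zz)-(ez,ez)=(ez,z)-(ez,ez)=(\lm-\lm^2)(z,z)=0$. By
Lemma~\ref{lem norton}, $\ad(z)$ commutes with $\ad(e)$, and hence preserves
its eigenspaces.
\end{proof}

\section{Idempotents}
\label{sec idem}

A \emph{parabolic subalgebra} is the span of a set of points $\cH=H\cap D$,
where $H$ is a subgroup generated by elements of $D$. All we use is that $\cH$
is closed under $\wedge$.

\begin{lemma}
\label{lem diag}
If $\cH\subseteq\cG$ is closed under $\wedge$, then its span has an identity
$\id_\cH$, which is diagonalisable in $A$.
\end{lemma}
\begin{proof}
The connected components of $\cH$ under $\sim$ are closed under $\wedge$.
Points in different components have product $0$, and their adjoints commute by
Lemma~\ref{lem basic}.ii. By summing over the components, we may therefore
assume that $\cH$ is connected. Since $\tau_{x\wedge y}$ swaps collinear points
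$x,y\in\cH$ and preserves $\cH$, all points of $\cH$ have the same number $k$
of neighbours in $\cH$. For $h\in\cH$, the sum $s=\sum_{x\in\cH}x$ is fixed by
$\tau_h$, so $hs=(1+\bt k)h$ by \eqref{eq mult}. Thus the span $U$ of $\cH$ has
the identity
\begin{equation}
  \label{eq id}
  \id_\cH=\frac{s}{1+\bt k}.
\end{equation}

The Gram determinant of $\cH$ is a polynomial in $\bt$ with constant term $1$,
so $A=U\oplus U^\perp$. The maps $\tau_h$, $h\in\cH$, preserve $U^\perp$, and
by \eqref{eq mult} $\ad(s)$ acts on $U^\perp$ as $\bt T$, where
$T=\sum_{h\in\cH}(1-\tau_h)$. So it suffices to show that the minimal
polynomial of $T$ has distinct roots, all rational.

In the basis $\cG$, $T$ is a symmetric integer matrix, hence diagonalisable
over $\RR$. Let $E\subseteq\RR^\cG$ be the eigenspace of an eigenvalue
$\theta$. Conjugation by $\tau_h$, for $h\in\cH$, permutes the terms of $T$, so
$\tau_h$ preserves $E$, where it has integer trace since $\tau_h^2=1$.
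Therefore $\theta\dim E=\tr(T|_E)\in\ZZ$, and $\theta$ is rational.
\end{proof}

\begin{definition}[\cite{rehren}]
The \emph{linear idempotents} of $M_\al(\cG)_{\FF(\al)}$ form the smallest set
that contains the identity of each parabolic subalgebra, and contains $e-f$
whenever it contains $e$ and $f$ with $ef=f$.
\end{definition}

\begin{theorem}
\label{thm main}
Let $\cG$ be the Fischer space of any finite $3$-transposition group, and let
$\al$ be an indeterminate over a field $\FF$ of characteristic $0$. Then every
linear idempotent of $M_\al(\cG)_{\FF(\al)}$ is Seress.
\end{theorem}
\begin{proof}
Let $S$ be the set of diagonalisable idempotents of
$A\subseteq M_\al(\cG)_{\FF(\al)}$. It contains the identities of the parabolic
subalgebras by Lemma~\ref{lem diag}. Suppose that $e,f\in S$ and $ef=f$. Then
$(e-f)(e-f)=e-f$, and $\ad(e),\ad(f)$ commute by Lemma~\ref{lem assoc}, so
their difference is diagonalisable and $e-f\in S$. Hence $S$ contains all
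linear idempotents. By Lemma~\ref{lem assoc} these are Seress in $A$. They
remain so over $\FF(\al)$, as their eigenspaces there are spanned by their
eigenspaces in $A$.
\end{proof}

\section{Positive characteristic}
\label{sec char}

Now let $\FF$ have odd characteristic $p$. Formulas \eqref{eq mult} and
\eqref{eq id} still hold, and in the notation of Lemma~\ref{lem diag}, $\ad(s)$
acts as $\bt T$ on the quotient space $M_\al(\cG)_{\FF(\al)}/U$. Take
$G=\Sym(p+1)$, one of the groups covered by \cite[Theorem 2.2]{rehren}, and
$H=\Sym(p)$. The transpositions $(i,p+1)$ give a basis of the quotient, in
which $T$ has matrix $pI-J=-J$, for $J$ the all-ones matrix of size $p$. As
$J\neq0=J^2$, the linear idempotent $\id_\cH$ is not diagonalisable. Some
restriction on the characteristic is thus unavoidable, but the following one is
enough.

\begin{theorem}
For a given $\cG$, the conclusion of Theorem~\ref{thm main} also holds over
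every field $\FF$ of characteristic $p$, for all but finitely many primes $p$.
\end{theorem}
\begin{proof}
We first show that the set $L$ of linear idempotents of $A$ is finite. By
\eqref{eq id} they have no pole at $\bt=0$. There the product is
coordinatewise, so their values are vectors of zeros and ones. Suppose that
$e\neq f$ in $L$ have the same value $u$, and let $w\in\QQ^\cG$ be the lowest
nonzero coefficient in the expansion of $e-f$. Then $(e+f)(e-f)=e-f$ gives
$2u_xw_x=w_x$ for all points $x$, so $w=0$, a contradiction.

Fix an eigenbasis for each $e\in L$. List the coordinates of all these basis
vectors and of all $e$ and $ef-f$ for $e,f\in L$; the determinants of the
eigenbases; and $\phi$ and $\phi-1$ for each eigenvalue $\phi$ that occurs.
Write the nonzero members of this finite list as fractions over $\ZZ[\bt]$, and
let $q$ be the product of all the numerators and denominators. For all but
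finitely many odd $p$ we have $q\not\equiv0\pmod p$. Then reduction
$\ZZ[\bt,1/q]\to\FF(\al)$, denoted by a bar, is defined and sends no nonzero
member of the list to $0$.

The set $\bar L$ contains the identities of the parabolic subalgebras. If
$\bar e\bar f=\bar f$, then $ef=f$ and so $\bar e-\bar f\in\bar L$. Thus every
linear idempotent over $\FF(\al)$ is $\bar e$ for some $e\in L$. The eigenbasis
of $e$ reduces to an eigenbasis of $\bar e$, and a member $\bar z$ of it has
eigenvalue $1$ or $0$ only if $z$ does. In that case $\ad(z)$ commutes with
$\ad(e)$ by Lemma~\ref{lem assoc}, so $\ad(\bar z)$ commutes with
$\ad(\bar e)$. Hence $\bar e$ is Seress.
\end{proof}

\end{document}
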